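\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Lieb--Thirring bounds with small exponents]{Lieb--Thirring bounds with small exponents\\ for complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to one endpoint, the exponents $p$ for which complex Jacobi matrices satisfy Lieb--Thirring bounds. In every dimension, the angular bounds hold for $p>1/2$ and fail for $p<1/2$, while the bounds in terms of the real part fail for all $p<1$. In dimension one, the bound with $p=1/2$ holds up to a double logarithm.
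\end{abstract}

\maketitle

\section*{Introduction}

Frank--Laptev--Lieb--Seiringer \cite{flls} proved Lieb--Thirring bounds with exponent $p\ge1$ for Schr\"odinger operators with complex potentials. They conjectured that these bounds hold for every exponent allowed in the self-adjoint theory. Golinskii--Kupin \cite{gk} obtained the corresponding bounds for complex Jacobi matrices, again for $p\ge1$. Both proofs rest on majorization and on the convexity of $x^p$.

We study the range $p<1$. For Jacobi matrices the conjecture turns out to be true in part of this range and false in general. The dividing exponent is $1/2$, whatever the dimension.

The number $1/2$ comes from function theory. The resolvent set contains angles of any opening less than $2\pi$, and Carleman's formula in an angle of opening $\pi/\sigma$ controls the $\sigma$-th powers of the zeros. We apply it to a determinant built from the large entries of the perturbation only. The counterexample shows that, in dimension at least two, a determinant can have almost as many zeros near the edge of the spectrum as this argument allows.

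To state the results, let
\begin{equation}\label{e:J}
J=J(\{a_k\},\{b_k\})=
\begin{bmatrix}
b_1&a_1&0&\ldots\\
a_1&b_2&a_2&\ldots \\
0&a_2&b_3&\ldots \\
\vdots&\vdots&\vdots&\ddots
\end{bmatrix},
\qquad a_k,b_k\in\bc,
\end{equation}
and suppose that $d_k=|b_k|+|a_k-1|\to0$. Sums over $\la$ always run over the discrete eigenvalues, repeated according to algebraic multiplicity. For $\al\ge0$ put
$$
\Psi^\pm_\al=\{\la:\pm\re\la-2+\al|\im\la|>0\},\qquad
S_{p,\al}(J)=\sum_{\la\in\Psi_\al^+}|\la-2|^p+\sum_{\la\in\Psi_\al^-}|\la+2|^p .
$$
The main theorem of \cite{gk} contains, for $p\ge1$, the bound
\begin{equation}\label{e:re}
\sum_\la(\re\la-2)_+^p+(\re\la+2)_-^p\le c_p\sum_k\big(|\re b_k|^{p+1/2}+4|\re a_k-1|^{p+1/2}\big).
\end{equation}
Its angular version, proved there in the same range, is
\begin{equation}\label{e:ang}
S_{p,\al}(J)\le C_p(1+\al)^{p+1/2}\sum_k d_k^{p+1/2}.
\end{equation}
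For self-adjoint $J$ such bounds hold for all $p\ge1/2$, by Hundertmark--Simon \cite{hs}.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(i)] The bound \eqref{e:ang} holds for all $p>1/2$. The power of $1+\al$ cannot be lowered.
\item[(ii)] For $p=1/2$ we have
$$S_{1/2,\al}(J)\le C_\al\sum_k d_k\log\log(e^e+1/d_k).$$
\item[(iii)] For $0<p<1$ the left side of \eqref{e:re} is unbounded on the set of matrices with $\re a_k\equiv1$ and $\{\re b_k\}=\{3,0,0,\dots\}$.
\end{enumerate}
\end{theorem}

Thus \eqref{e:re} extends to $1/2<p<1$ once $|b_k|$ and $|a_k-1|$ replace the real parts on the right, and it does not extend otherwise. Parts (i) and (iii) hold on $\bz^\nu$ for every $\nu$. Part (i) also holds for $-\Delta+V$ on $\br^\nu$, which proves the angular conjecture of \cite{flls} for $p>1/2$. In the other direction, Theorem \ref{t:counter} shows that the angular bound on $\bz^\nu$, $\nu\ge2$, fails for $0\le p<1/2$, even if only real eigenvalues are counted. In particular, complex Jacobi matrices admit no Cwikel--Lieb--Rozenblum bound in any angle.

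The closest earlier result for $p<1$ is due to Hansmann--Katriel \cite[Theorem 1]{hk}, who refined the method of Borichev--Golinskii--Kupin \cite{bgk}; see also \cite{dhk,g,h}. Near $\pm2$ it gives \eqref{e:ang} for $1/2\le p<1$, but with $p+\varepsilon$ in place of $p$ on the left and with another constant. We borrow their factorization of the perturbation and their Schatten norm estimate. Cutting the perturbation at a variable level and integrating over the level goes back to Lieb--Thirring \cite{lt}.

For $p\ge1$, optimal weighted bounds on the whole discrete spectrum were found by B\"ogli--Petpradittha \cite{bp1}, following the counterexample of B\"ogli--\v{S}tampach \cite{bs}. That the majorization step fails for general matrices when $p<1$ was noted in \cite{bo}. An extension of \cite{flls} to $p<1$ was announced in an earlier version of \cite{bp2}, which now presents a counterexample instead. Critical sums for Schr\"odinger operators, under extra decay assumptions, are studied in \cite{gs}.

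The exact bound at $p=1/2$ remains open: we neither remove the double logarithm nor show that it is needed. Our counterexamples use complex off-diagonal entries, and for $\nu=2$ the matrix in Theorem \ref{t:counter} is not symmetric.

Theorem \ref{t:main} is proved in Section \ref{s1}. Section \ref{s2} treats higher dimensions.

\section{Bounds for one-dimensional Jacobi matrices}\label{s1}

It is convenient to work on the whole lattice and, for use in Section \ref{s2}, to keep its dimension $\nu$ as a parameter. On $\ell^2(\bz^\nu)$ let
\begin{equation}\label{e:H}
(Hu)(n)=\sum_{|m-n|=1}a_{nm}u(m)+b(n)u(n),
\end{equation}
where $a_{nm}=a_{mn}$ is not assumed. Let $H_0$ correspond to $a\equiv1$, $b\equiv0$. Put $V=H-H_0$ and
$$
d(n)=\max_{|m-n|=1}\{|b(n)|,\,|a_{nm}-1|,\,|a_{mn}-1|\},
$$
and assume that $d(n)\to0$. We define $\Psi_\al^\pm$ and $S_{p,\al}(H)$ as before, with $2\nu$ in place of $2$.

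A matrix \eqref{e:J} is the restriction to odd sequences of the whole-line matrix with $b(\pm k)=b_k$, $b(0)=0$, weights $a_k$ on the bonds $\{\pm k,\pm(k+1)\}$, and weights $1$ on the bonds $\{0,\pm1\}$. So upper bounds for $H$ imply upper bounds for $J$.

We write $\la=2\nu+E$ and $L=2\nu-H_0$, so that $\la-H=E+L-V$. The operator $L$ is the Fourier multiplier
$$
\om(\xi)=\sum_j(2-2\cos\xi_j)\ge c|\xi|^2,\qquad \xi\in[-\pi,\pi]^\nu .
$$
Positive constants $c,C$ may change from line to line.

We use the following standard facts on the Schatten norms $\|\cdot\|_r$, $r\ge1$; see \cite{s} and \cite[Sections 2 and 4]{hk}. For $m=\lceil r\rceil$,
\begin{equation}\label{e:det}
\log|{\det}_m(I-K)|\le C_r\|K\|_r^r,
\end{equation}
and ${\det}_m(I-K)=1+O(\|K\|_r^r)$ as $\|K\|_r\to0$. The zeros of a regularized perturbation determinant are the eigenvalues of the perturbed operator, with algebraic multiplicities. Finally, if $f$ acts by multiplication, then
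\begin{equation}\label{e:kss}
\|f\,g(L)\|_{2r}^{2r}\le(2\pi)^{-\nu}\sum_n|f(n)|^{2r}\int|g(\om(\xi))|^{2r}\,d\xi .
\end{equation}

\begin{lemma}\label{l:key}
Let $1/2<\sigma<1$, $r>\sigma+\nu/2$, $t>0$ and $0<\tau\le\min\{1/4,\,\pi-\pi/(2\sigma)\}$. Then
\begin{equation}\label{e:key}
\sum|E|^\sigma\le C\tau^{-r}\,t^{\sigma+\nu/2-r}\sum_{d(n)>c\tau t}d(n)^r .
\end{equation}
The sum on the left is over the eigenvalues $2\nu+E$ of $H$ with $|E|\ge4t$ and $0\le\arg E\le\pi-2\tau$. The constants depend only on $\sigma,r,\nu$.
\end{lemma}

\begin{proof}
Put $\phi_+=\pi-\tau$ and $\phi_-=\phi_+-\pi/\sigma\in[-\pi+\tau,-\tau]$. The angle
$$
\Sigma=\{E=t+\vr e^{i\phi}:\ \vr>0,\ \phi_-<\phi<\phi_+\}
$$
is mapped onto the right half-plane by $w=i\vr^\sigma e^{i\sigma(\phi-\phi_+)}$. For $E\in\overline\Sigma$ we have $|E+\om(\xi)|\ge t\sin\tau$.

Let $s=t\sin\tau/(4\nu+2)$. Split $V=V'+V''$, where $V''$ consists of the entries of modulus at most $s$. Then $\|V''\|\le\frac12t\sin\tau$. Also $V'=D^{1/2}UD^{1/2}$, where $D$ is multiplication by $d\,1_{\{d>s\}}$ and $\|U\|\le2\nu+1$. With $Q=|E+L|^{-1/2}$ we have $\|QV''Q\|\le1/2$, and therefore
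$$
(E+L-V'')^{-1}=QWQ,\qquad\|W\|\le2,\qquad E\in\overline\Sigma .
$$
By \eqref{e:kss}, the operator $K(E)=UD^{1/2}(E+L-V'')^{-1}D^{1/2}$ satisfies
\begin{equation}\label{e:K}
\|K(E)\|_r^r\le C\sum_{d(n)>s}d(n)^r\int\frac{d\xi}{|E+\om(\xi)|^r}.
\end{equation}

The function $F={\det}_m(I-K)$, $m=\lceil r\rceil$, is analytic near $\overline\Sigma$, and its zeros correspond to the eigenvalues of $H$. At infinity $F=1+O(|E|^{\nu/2-r})$, and $r-\nu/2>\sigma$. Hence Carleman's formula in the $w$-plane gives
$$
\sum_{F(E)=0}\re w(E)=\frac1{2\pi}\int_{\partial\Sigma}\log|F|\,|dw| .
$$
Since $r>1$ and $|1+\vr e^{i\phi_\pm}|^2\ge(1-\vr)^2+c\vr\tau^2$, scaling gives
$$
\int_0^\infty\frac{\vr^{\sigma-1}\,d\vr}{|t+\om+\vr e^{i\phi_\pm}|^r}\le C\tau^{1-r}(t+\om)^{\sigma-r},\qquad\om\ge0 .
$$
Moreover $\int(t+\om(\xi))^{\sigma-r}d\xi\le Ct^{\sigma+\nu/2-r}$. So \eqref{e:det} and \eqref{e:K} yield
$$
\sum_{F(E)=0}\re w(E)\le C\tau^{1-r}t^{\sigma+\nu/2-r}\sum_{d(n)>s}d(n)^r .
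$$

For the points $E$ in \eqref{e:key} we have $\frac34|E|\le|E-t|\le\frac54|E|$ and $\im(E-t)=\im E$. It follows that $0\le\arg(E-t)\le\pi-3\tau/2$. So these points lie in $\Sigma$ and satisfy $\re w(E)\ge c\tau|E|^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Put $q=p+\nu/2$. Conjugating $H$ by $(-1)^{n_1+\dots+n_\nu}$ and changing its sign interchanges $\Psi^+_\al$ and $\Psi^-_\al$. Complex conjugation interchanges the upper and lower half-planes. Both operations preserve $d$, so it is enough to treat the eigenvalues in $\Psi_\al^+$ with $\im\la\ge0$.

Choose $\sigma$ and $r$ with
$$
1/2<\sigma<\min\{1,p\},\qquad\sigma+\nu/2<r<q .
$$
The eigenvalues in question satisfy $0\le\arg E\le\pi-2\tau$, with $\tau=c/(1+\al)$ admissible in Lemma \ref{l:key}. Multiply \eqref{e:key} by $t^{p-\sigma-1}$ and integrate over $t>0$. This gives
$$
\sum|E|^p\le C\tau^{-r}\sum_nd(n)^r\int_0^{d(n)/(c\tau)}t^{q-r-1}\,dt=C\tau^{-q}\sum_nd(n)^q .
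$$

To see that the power of $\al$ is optimal, take a cube of side $\ell$. Give the weight $0$ to all bonds leaving it, and put $b=5i\nu/\al$ on it. This produces $\ell^\nu$ eigenvalues $x+5i\nu/\al\in\Psi_\al^+$, and at least half of them have $x\le0$. So $S_{p,\al}\ge c\ell^\nu$, while $\sum d(n)^q=(5\nu/\al)^q\ell^\nu+O(\ell^{\nu-1})$ as $\ell\to\infty$. The same example works on the half-line.
\end{proof}

As a consequence, the optimal weighted bound of \cite{bp1} extends from $q\ge3/2$ to all $q>1$. Namely, for $\nu=1$ and non-increasing $f\ge0$,
$$
\sum_\la\frac{\dist(\la,[-2,2])^q}{|\la^2-4|^{1/2}}\,
f\Big(\log\frac{\dist(\la,\{\pm2\})}{\dist(\la,[-2,2])}\Big)
\le C_q\Big(f(0)+\int_0^\infty f\Big)\sum_nd(n)^q .
$$
Indeed, apply (i) with $p=q-1/2$ and $\al=e^{j+1}$ to the eigenvalues for which the logarithm lies in $[j,j+1)$, and sum over $j\ge0$.

We turn to the endpoint. Let $\nu=1$, let $V$ have finitely many non-zero entries, and write $\la=z+z^{-1}$, $|z|<1$. Put
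$$
\gamma_n=a_{n-1,n}a_{n,n-1}-1,\qquad v_n=|b(n)|+|\gamma_n|,\qquad\vr=|1-z^2| .
$$
Let $P_n$ solve the recurrence for principal minors,
$$
P_n=(\la-b(n))P_{n-1}-(1+\gamma_n)P_{n-2},\qquad P_n=z^{-n}\ \text{ for } n\ll0,
$$
and put $p_n=z^nP_n$. The column
$$
X_n=(1-z^2)^{-1}(p_n-z^2p_{n-1},\,p_n-p_{n-1})^T
$$
equals $(1,0)^T$ for $n\ll0$. It satisfies $X_n=T_nX_{n-1}$, where
$$
T_n=\diag(1,z^2)-\frac{\mathbf 1\,l_n}{1-z^2},\quad\mathbf 1=\binom11,\quad
l_n=\big(zb(n)+z^2\gamma_n,\ -z^3b(n)-z^2\gamma_n\big).
$$
For $n\gg0$ the first entry of $X_n$ is the Jost function, that is, the perturbation determinant $F(z)=\det(I-V(\la-H_0)^{-1})$; compare \cite{g}. For an interval $I\subset\bz$, let $T_I$ be the ordered product of the $T_n$, $n\in I$, and put $t_I=\vr^{-1}\sum_{n\in I}v_n$.

\begin{lemma}\label{l:transfer}
If $|I|\le2/\vr$, then
\begin{equation}\label{e:strong}
\log\|T_I\|\le C\min\{t_I,\sqrt{t_I}\}.
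\end{equation}
There is an absolute constant $c_0\in(0,1)$ such that, if $|z|^{2|I|}\le1/2$ and $t_I\le c_0$, then
\begin{equation}\label{e:weak}
\log\|T_I\|\le-\re\sum_{n\in I}\frac{zb(n)+z^2\gamma_n}{1-z^2}+Ct_I^2 .
\end{equation}
\end{lemma}

\begin{proof}
Expand $T_I$ in powers of the $l_n$. We have $\|l_n\|\le\sqrt2\,v_n$ and
$$
|l_n\diag(1,z^{2j})\mathbf 1|=|zb(n)(1-z^{2j+2})+z^2\gamma_n(1-z^{2j})|\le(j+1)\vr v_n .
$$
So the term of order $k\ge1$ has norm at most
$$
\frac2\vr\sum_{n_1<\dots<n_k}v_{n_1}\cdots v_{n_k}\prod_{i<k}(n_{i+1}-n_i)
\le\frac{2\,t_I^k\,(\vr|I|)^{k-1}}{k!\,(k-1)!}.
$$
Summing over $k$ gives \eqref{e:strong}.

For small $t_I$ the same expansion gives $T_I=\diag(1,z^{2|I|})+O(t_I)$, whatever the length of $I$. The upper left entry is one minus the sum in \eqref{e:weak}, up to $O(t_I^2)$. The singular value $1$ of the diagonal matrix is at distance at least $1/2$ from the other one. First order perturbation theory gives \eqref{e:weak}.
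\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
The function $\Phi(x)=x\log\log(e^e+1/x)$ is increasing and subadditive, and $\Phi(x)\ge x$. It suffices to prove $S_{1/2,\al}(H)\le C_\al\sum\Phi(d(n))$. Since isolated eigenvalues are stable, we may assume that $V$ has finitely many non-zero entries.

Using a Schur basis, as in \cite{h}, one has
$$
\sum_\la\dist(\la,[-2,2])\le\|V\|_1\le3\sum_n d(n).
$$
This takes care of the eigenvalues in $\Psi^\pm_\al$ with $|\la\mp2|\ge c_\al$, for any fixed $c_\al>0$.

For the others we apply Jensen's formula in the domain
$$
\mathcal D=\Big\{se^{i\vartheta}:\ 0\le s<1-\frac{|\sin\vartheta|}{\log^2(e^3/|\sin\vartheta|)}\Big\}.
$$
Its boundary is Dini-smooth, so the Riemann map onto $\mathcal D$ has a continuous non-vanishing derivative on the closed disk \cite[Theorem 3.5]{po}. Hence the harmonic measure $\mu$ at $0$ satisfies $d\mu\le C\,d\vartheta$, and the Green function with pole at $0$ is at least $c\dist(z,\partial\mathcal D)$. Also, $\mu$ is invariant under complex conjugation.

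The remaining eigenvalues correspond to points $z$ in Stolz angles at $\pm1$. If $c_\al$ is small, these points lie in $\mathcal D$, and the Green function at them is at least $c'_\al|\la\mp2|^{1/2}$. As $F(0)=1$, it remains to prove
\begin{equation}\label{e:jensen}
\int\log|F|\,d\mu\le C\sum_n\Phi(d(n)).
\end{equation}

For $j\ge0$ let $\Gamma_j=\{z\in\partial\mathcal D:2^{-j}<\vr\le2^{1-j}\}$. Then $\mu(\Gamma_j)\le C2^{-j}$, and on $\Gamma_j$ the number $1-|z|$ is comparable to $2^{-j}(j+1)^{-2}$. Choose non-decreasing integers $0\le m_j\le C\log(j+2)$ such that $|z|^{2^{j+m_j}}\le1/2$ on $\Gamma_j$. Let $I_j(n)$ and $I_j'(n)$ be the dyadic intervals containing $n$ of lengths $2^{j+m_j}$ and $2^j$, and put
$$
\kappa_j(n)=2^j\sum_{k\in I_j(n)}v_k,\qquad\kappa'_j(n)=2^j\sum_{k\in I'_j(n)}v_k .
$$
(Scale-dependent partitions were used for the critical self-adjoint bound by Weidl \cite{w}.)

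For $z\in\Gamma_j$ we bound $|F(z)|$ by a product of norms $\|T_I\|$. On the intervals $I_j(n)$ with $\kappa_j(n)\le c_0$ we use \eqref{e:weak}. The other intervals are split into the $I_j'(n)$, on which we use \eqref{e:strong}. This gives
\begin{equation}\label{e:logF}
\log|F(z)|\le-\re\sum_{\kappa_j(n)\le c_0}\frac{zb(n)+z^2\gamma_n}{1-z^2}+C2^j\sum_nv_n\theta_j(n),
\end{equation}
where $\theta_j(n)=\kappa_j(n)$ if $\kappa_j(n)\le c_0$, and $\theta_j(n)=\min\{1,\kappa_j'(n)^{-1/2}\}$ otherwise.

When the first sum is integrated over $\Gamma_j$, the symmetry of $\mu$ replaces the two coefficients by their real parts,
$$
\re\frac z{1-z^2}=\frac{(1-|z|^2)\re z}{\vr^2},\qquad
\re\frac{z^2}{1-z^2}=\frac{1-|z|^4}{2\vr^2}-\frac12 .
$$
So this sum contributes at most $C(j+1)^{-2}\sum_{v_n\le1}v_n$, which is summable in $j$.

The second sum contributes at most $C\sum_nv_n\sum_j\theta_j(n)$ in total. Fix $n$ with $0<v_n\le1$, and let $i$ be the first index with $\kappa_i(n)>c_0$. Then $i\le1+\log_2(1/v_n)$. Since $\kappa_{j+1}\ge2\kappa_j$, the terms with $j<i$ add up to at most $2c_0$. For $j\ge i+m_i$ we have $I'_j(n)\supset I_i(n)$, and so $\kappa_j'(n)\ge2^{j-i}c_0$. Therefore
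$$
\sum_j\theta_j(n)\le m_i+C\le C\log\log(e^e+1/v_n).
$$
If $v_n>1$, then $\theta_j(n)\le(2^jv_n)^{-1/2}$, so $v_n\sum_j\theta_j(n)\le C\sqrt{v_n}$. As $v_n\le3d(n)+d(n)^2$, we obtain \eqref{e:jensen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(iii)]
Let $A=J(\{1\},\{3,0,0,\dots\})$ and fix a large $N$. We choose an imaginary part that spreads the first site over $N$ slowly varying eigenvectors.

Let $Q_1=\{1\}$, let $Q_2,\dots,Q_N$ be the next $N-1$ intervals of length $\ell$, and let $Q$ be their union. Let $J_k$ be the free matrix restricted to $Q_k$. Its largest eigenvalue $\mu_k$ is simple and has a positive unit eigenvector $\phi_k$. As $\ell\to\infty$, the matrix elements $((A-2)\phi_k,\phi_m)$ tend to $0$, except that $((A-2)\phi_1,\phi_1)=1$.

The kernel of $B_0=\bigoplus(J_k-\mu_k)$ in $\ell^2(Q)$ is spanned by the $\phi_k$. Let $B_1$ be the real symmetric matrix supported on the bonds between consecutive $Q_k$, normalized by $(B_1\phi_k,\phi_{k+1})=1$. Its compression to the kernel of $B_0$ is the free $N\times N$ matrix. This has simple eigenvalues and eigenvectors
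$$
u_j(k)=\sqrt{\frac2{N+1}}\,\sin\frac{\pi jk}{N+1}.
$$
So, for small $\varepsilon>0$, the matrix $B_0+\varepsilon B_1$ has $N$ simple eigenvalues whose unit eigenvectors $x_j$ are close to $\sum_ku_j(k)\phi_k$. Taking $\ell$ large and then $\varepsilon$ small, we get $((A-2)x_j,x_j)\ge u_j(1)^2/2$ for all $j$.

Let $B=B_0+\varepsilon B_1+\beta$ on $\ell^2(Q)$ and $B=0$ elsewhere, where $\beta>\|B_0+\varepsilon B_1\|$. The $x_j$ belong to simple isolated eigenvalues $\beta_j$ of $B$. As $T\to\infty$, the Jacobi matrix $A+iTB$ therefore has eigenvalues
$$
\la_j=iT\beta_j+(Ax_j,x_j)+O(1/T).
$$
For large $T$ we get $\re\la_j-2\ge u_j(1)^2/3$, and hence $\sum_j(\re\la_j-2)^p\ge cN^{1-p}$.
\end{proof}

\section{Bounds and counterexamples for multidimensional Jacobi matrices}\label{s2}

We now consider the operators \eqref{e:H} in arbitrary dimension.

\begin{theorem}\label{t:multi}
Let $\nu\ge1$, $p>1/2$, $q=p+\nu/2$ and $\al\ge0$. Then
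\begin{equation}\label{e:multi}
S_{p,\al}(H)\le C_{p,\nu}(1+\al)^q\sum_nd(n)^q ,
\end{equation}
and the power of $1+\al$ is optimal. Likewise, for complex $V\in L^q(\br^\nu)$, the eigenvalues of $-\Delta+V$ satisfy
$$
\sum_{\re\la<\al|\im\la|}|\la|^p\le C_{p,\nu}(1+\al)^q\int_{\br^\nu}|V|^q\,dx .
$$
For $0<p<1$, the sum $\sum(\re\la-2\nu)_+^p$ is unbounded on the symmetric matrices \eqref{e:H} with $\re a\equiv1$ and $\re b=(2\nu+1)\delta_0$.
\end{theorem}

\begin{proof}
The statements about \eqref{e:multi} were proved in Section \ref{s1} for all $\nu$.

For $-\Delta+V$, repeat that proof with $E=-\la$, $L=-\Delta$, $\om(\xi)=|\xi|^2$ and $d=|V|$, and with $-V$ in place of $V$. The function $V1_{\{|V|>s\}}$ is in $L^r$, since $r<q$. Inequality \eqref{e:kss} holds on $\br^\nu$ \cite[Theorem 4.1]{s}, and the zeros of $F$ are identified with the eigenvalues in \cite{ls}. All the estimates are unchanged.

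For the last statement, repeat the proof of Theorem \ref{t:main}(iii). Take $Q_1=\{0\}$, let $Q_2,\dots,Q_N$ be a row of adjacent cubes of side $\ell$, and let $B_1$ use one bond between consecutive sets.
\end{proof}

For $\nu=1$, the bound \eqref{e:multi} fails when $p<1/2$ already for a small real potential at one site. For $\nu\ge2$, the self-adjoint bound holds for all $p>0$, and also for $p=0$ if $\nu\ge3$. The complex one does not.

\begin{theorem}\label{t:counter}
Let $\nu\ge2$ and $0<\eta<1/2$. There is a matrix $H_*$ of the form \eqref{e:H}, differing from $H_0$ in finitely many entries, with the following property. For every small $h>0$ there is another such matrix $H$ which satisfies
$$
\sum_{n,m}|H_{nm}-(H_*)_{nm}|\le h
$$
and has at least $\lfloor h^{\eta-1/2}\rfloor$ distinct eigenvalues in $[2\nu+h,2\nu+2h]$. For $\nu\ge3$ both matrices are symmetric.

In particular, \eqref{e:multi} is false for $0\le p<1/2$, for any $\al$ and any constant.
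\end{theorem}

The last claim follows by taking $\eta<1/2-p$ and letting $h\to0$.

Producing eigenvalues from a very flat determinant is an idea of Pavlov \cite{pa}; see \cite{eg} for Jacobi matrices. We use it at the edge of the spectrum. A fixed finite modification of $H_0$ makes the eigenvalue equation vanish there to high order. A small correction then solves the equation at prescribed points.

We fix the notation first. Put
$$
N=\lfloor h^{\eta-1/2}\rfloor,\qquad E_j=h(1+j/N)\quad(1\le j\le N),\qquad\ell=N^2h\le h^{2\eta},
$$
$$
\Omega=\{E:\ |E|<\ell/3,\ \dist(E,(-\infty,0])>h^2\},\qquad\|g\|_\Omega=\sup_\Omega|g| .
$$
For small $h$ all $E_j$ lie in $\Omega$.

Let $\langle u,u'\rangle=\sum u(n)u'(n)$ be the bilinear pairing. Let $\be_j$ be the coordinate vectors and $\vp_j=\delta_{\be_j}-\delta_{-\be_j}$. For a bounded sequence $v$ on $\bz$ we define $\vp$, $\tilde\vp$ and $V_v$ as follows.
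\begin{itemize}
\item[--] If $\nu\ge3$, then $\vp=\tilde\vp=\vp_1+i\vp_2$. The matrix $V_v$ has the entry $v(n_3)$ at the positions $(n,n\pm\be_1)$ and no other entries.
\item[--] If $\nu=2$, then $\vp=\vp_2$ and $\tilde\vp=\vp_2(\cdot-\be_1)-\vp_2(\cdot+\be_1)$. The operator $V_v$ is multiplication by $v(n_1)$.
\end{itemize}
Let $\chi$ be the indicator of the cube $|n|_\infty\le h^{-2}$, and let $W_v=\chi V_v\chi$. With $R=(E+L)^{-1}$, put
$$
G_v(E)=\langle\tilde\vp,(E+L-W_v)^{-1}\vp\rangle,\qquad\Lambda_v(E)=\langle\tilde\vp,RW_vR\vp\rangle .
$$
The symmetries of the lattice give $G_0\equiv0$. Indeed, for $\nu\ge3$ we have $\langle\vp_1,R\vp_1\rangle=\langle\vp_2,R\vp_2\rangle$ and $\langle\vp_1,R\vp_2\rangle=0$. For $\nu=2$, the vectors $\vp$ and $\tilde\vp$ have opposite parities in $n_1$.

\begin{lemma}\label{l:core}
Let $K\ge2$. There are a rational function $f$, with $f(E)=O(E^K)$ at $0$, and a finite set of entries with prescribed values, both independent of $v$ and $h$, such that the following holds. Let $H$ be obtained from $H_0+W_v$ by overwriting these entries. If $E>\|W_v\|$ and $G_v(E)=f(E)$, then $2\nu+E$ is an eigenvalue of $H$. The matrix $H$ is of the form \eqref{e:H}, and it is symmetric if $\nu\ge3$.
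\end{lemma}

\begin{proof}
Let $Z$ be the symmetric tridiagonal $K\times K$ matrix with
$$
Z_{kk}=\frac{K+1}2-k,\qquad Z_{k,k+1}=\frac i2\sqrt{k(K-k)} .
$$
It is the image of the nilpotent matrix $\frac12\left(\begin{smallmatrix}1&i\\i&-1\end{smallmatrix}\right)$ in the $K$-dimensional irreducible representation of $\mathfrak{sl}_2$, so it is nilpotent. Let $\psi$ be the first column of $(E-Z)^{-1}$. Its first entry is $\psi_1=Q(E)/E^K$, where $Q$ is the characteristic polynomial of $Z$ with its first row and column removed. The off-diagonal entries of $Z$ do not vanish, so $Q(0)\ne0$. Put $\la=2\nu+E$ and $y=(E+L-W_v)^{-1}\vp$.

Let $\nu\ge3$. The operator $W_v$ commutes with the reflections in $n_1$ and in $n_2$, so $y$ vanishes on $\{n_1=n_2=0\}$. Erase the rows and columns of the chain of sites $0,\be_3,\dots,(K-1)\be_3$, and put the block $2\nu+Z$ on this chain. Join the origin to each $n=\pm\be_1,\pm\be_2$ by a bond of weight $\vp(n)$. Let $u=y+\psi/\psi_1$, with $\psi$ placed on the chain. Then $u(0)=1$ and
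$$
(\la-H)u=\big(1/\psi_1-G_v(E)\big)\delta_0 .
$$
So we may take $f=E^K/Q$.

Let $\nu=2$. Now $y$ is odd in $n_2$, so it vanishes on $\{n_2=0\}$. Erase the rows and columns of the sites $k\be_1$, $|k|\le K$. Put a copy of $4+Z$ on each of the two chains $\pm\be_1,\dots,\pm K\be_1$. Finally set
$$
H_{\pm\be_2,0}=\pm1,\qquad H_{0,\pm\be_1}=1,\qquad H_{\pm\be_1,n}=\tilde\vp(n)\quad\text{if } n_1=\pm1,\ |n_2|=1 .
$$
Let $s_\pm=\sum_{n_1=\pm1}\tilde\vp(n)y(n)$, so that $s_++s_-=G_v(E)$. Let $u$ be $y+\delta_0$ plus the vectors $s_\pm\psi$ placed on the two chains. Then $(\la-H)u=(\la-\psi_1G_v(E))\delta_0$, and we may take $f=(E+4)E^K/Q$.
\end{proof}

It remains to solve the equations $G_v(E_j)=f(E_j)$. We treat the linearized equations by duality. For $c_1,\dots,c_N\in\bc$ put
$$
P(t)=\sum_j\frac{c_j}{t+E_j},\qquad\|P\|=\max_{[0,\ell]}|P| .
$$
The next lemma is an inequality of Bernstein--Walsh type. It is here that $N$ has to be smaller than $h^{-1/2}$.

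\begin{lemma}\label{l:rational}
For small $h$,
\begin{equation}\label{e:P}
|P(t)|\le C\|P\|\min\{1,\ell/|t|\},\qquad-t\notin\Omega,
\end{equation}
with an absolute constant $C$. Moreover, if $g$ is analytic near $\overline\Omega$, then
\begin{equation}\label{e:Pg}
\Big|\sum_jc_jg(E_j)\Big|\le\|P\|\,\|g\|_\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The function $k(t)=\sqrt{t/(t-\ell)}$ maps the complement of $[0,\ell]$ in the Riemann sphere onto the right half-plane. It sends the poles $-E_j$ to points $k_j\in[1/(2N),2/N]$. Multiply $P$ by the Blaschke product with these zeros. The maximum principle gives
$$
|P(t)|^2\le\|P\|^2\prod_{j=1}^N\Big(1+\frac{4k_j\re k}{|k-k_j|^2}\Big).
$$
If $|t|\ge\ell/3$, then $|k|\ge1/2$. If $|t|<\ell/3$ and $\dist(t,[0,\infty))\le h^2$, then $k^2$ lies within $Ch^2/\ell$ of $(-\infty,0]$, so $\re k\le C\sqrt h/N\le CN^{-2}$. In both cases each factor is at most $1+C/N$. Hence $|P(t)|\le C\|P\|$ whenever $-t\notin\Omega$. The maximum principle for $tP(t)$ in $|t|\ge\ell/3$ completes the proof of \eqref{e:P}.

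Inequality \eqref{e:Pg} follows from Cauchy's formula, because $\partial\Omega$ has length $O(\ell)$ and $\ell\to0$.
\end{proof}

\begin{lemma}\label{l:linear}
There is $M=M(\nu)$ such that, for small $h$, there exists a linear map $g\mapsto Tg$, from functions analytic near $\overline\Omega$ to sequences supported in $[-h^{-2},h^{-2}]$, with
$$
\Lambda_{Tg}(E_j)=g(E_j)\quad(1\le j\le N),\qquad\|Tg\|_\infty\le h^{-M}\|g\|_\Omega .
$$
\end{lemma}

\begin{proof}
Put $X=\sup_{\|v\|_\infty\le1}|\sum_jc_j\Lambda_v(E_j)|$. We shall prove that
\begin{equation}\label{e:dual}
\|P\|\le Ch^{-M_0}X
\end{equation}
for all $c_1,\dots,c_N$, with $M_0=M_0(\nu)$.

This suffices. By \eqref{e:Pg}, \eqref{e:dual} and the bipolar theorem in $\bc^N$, the equations $\Lambda_v(E_j)=g(E_j)$ have a solution with $\|v\|_\infty\le Ch^{-M_0}\|g\|_\Omega$. Only $O(h^{-2})$ values of $v$ enter these equations. So the solution of least $\ell^2$-norm, which is linear in $g$, satisfies the required bound.

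\smallskip\noindent\emph{Step 1: a family of test sequences.}
We first compute $\langle\tilde\vp,RV_vR\vp\rangle$, without the cutoff. Let $x=n_3$ if $\nu\ge3$, and $x=n_1$ if $\nu=2$. Take the Fourier transform in the other $\nu-1$ variables, with dual variable $\xi$. Then $R$ has the kernel
$$
\frac{z^{|x-x'|}}{z^{-1}-z},\qquad z+z^{-1}=\zeta:=2+E+\om(\xi),\quad0<z<1 .
$$
Let $t=2-2\cos\phi\in[0,1/2]$.

For $\nu\ge3$ we obtain
$$
\langle\tilde\vp,RV_vR\vp\rangle=\int w(\xi)\sum_x\frac{v(x)z^{2|x|}}{\zeta^2-4}\,\frac{d\xi}{(2\pi)^{\nu-1}},
$$
with $w=8\cos\xi_1(\sin\xi_1+i\sin\xi_2)^2$. Averaging over the sign changes and the interchange of $\xi_1,\xi_2$, we may replace this weight by
$$
w=-4(\cos\xi_1-\cos\xi_2)^2(\cos\xi_1+\cos\xi_2).
$$
Take $v(0)=4\cos\phi$, $v(x)=-8\sin\phi\sin2\phi x$ for $x\ge1$, and $v(x)=0$ for $x<0$. Since $\sum_{x\ge1}z^{2x}\sin2\phi x=\sin2\phi/(\zeta^2-4\cos^2\phi)$, the inner sum equals
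$$
\frac1{\zeta-2\cos\phi}-\frac1{\zeta+2\cos\phi}.
$$

For $\nu=2$ and $v$ supported in $x\ge1$, the weight is $w=4\sin^2\xi$ and the inner sum is $\sum v(x)z^{2x}/(z^{-1}-z)$. With $v(x)=4\cos2\phi x-4(-1)^x$ it equals
$$
\frac1{\zeta-2\cos\phi}+\frac1{\zeta+2\cos\phi}-\frac2\zeta .
$$

Call these sequences $v_t$; they satisfy $\|v_t\|_\infty\le8$. Let $\rho$ be the image of the signed measure $(2\pi)^{1-\nu}w\,d\xi$ under $\om$, and put $\tilde P(t)=\int P(t+s)\,d\rho(s)$. In both cases
\begin{equation}\label{e:Y}
Y(t):=\sum_jc_j\langle\tilde\vp,RV_{v_t}R\vp\rangle\big|_{E=E_j}=\tilde P(t)+A_1\tilde P(4-t)+A_2\tilde P(2),
\end{equation}
with constants $A_1,A_2$.

In the coordinates $2\sin(\xi_j/2)$ the function $\om$ is the squared norm, and the leading term of $w$ at $0$ has constant sign. So on $[0,1]$ the measure $\rho$ has a density $s^{\beta-1}r(s)$, with $r$ analytic and $r(0)\ne0$. Here $\beta=(\nu+3)/2$ for $\nu\ge3$, and $\beta=3/2$ for $\nu=2$.

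\smallskip\noindent\emph{Step 2: the cutoff.}
At $E=E_j$, the series $R=\sum_k\la^{-k-1}H_0^k$ shows that $(1-\chi)R\vp$ and $(1-\chi)R\tilde\vp$ have norms at most $Ch^{-1}e^{-c/h}$. Applying \eqref{e:Pg} to the Lagrange polynomials of the nodes $E_j$ gives $|c_j|\le(N/h)^N\|P\|$. Since $N\le h^{-1/2}$, it follows that
\begin{equation}\label{e:YX}
|Y(t)|\le8X+e^{-1/\sqrt h}\|P\|,\qquad0\le t\le1/2 .
\end{equation}

\smallskip\noindent\emph{Step 3: derivatives.}
By \eqref{e:P} and Cauchy's estimates,
\begin{equation}\label{e:der}
|P^{(n)}(t)|\le C_nh^{-2n}\|P\|\quad(t\ge0),\qquad|P^{(n)}(t)|\le C_n\ell\|P\|\quad(t\ge1/4).
\end{equation}
The same bounds hold for $\tilde P$. Let $m=\lfloor\beta\rfloor+1$. On $[0,1/2]$ we use the interpolation inequality
$$
\|Y^{(m)}\|_\infty\le C\big(\varepsilon^{-m}\|Y\|_\infty+\varepsilon\|Y^{(m+1)}\|_\infty\big),\qquad\varepsilon=h^{2m+4}.
$$
Together with \eqref{e:Y}--\eqref{e:der} and $h^2\le\ell$, it gives
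\begin{equation}\label{e:Pm}
|\tilde P^{(m)}(t)|\le C\big(h^{-M_0}X+\ell\|P\|\big),\qquad0\le t\le1/2,
\end{equation}
where $M_0=m(2m+4)$.

\smallskip\noindent\emph{Step 4: deconvolution.}
Let $\kappa(s)=s^{m-\beta-1}$ on $(0,1/4]$ and $\kappa=0$ elsewhere. Then $\kappa*\rho$ is a finite measure. On $[0,1/4]$ it has a density $s^{m-1}r_1(s)$, with $r_1$ analytic and $r_1(0)\ne0$. For $0\le t\le\ell$ we have
$$
\int\tilde P^{(m)}(t+s)\kappa(s)\,ds=\int P^{(m)}(t+s)\,d(\kappa*\rho)(s).
$$
The left side is bounded by \eqref{e:Pm}. On the right, the region $s>1/4$ contributes $O(\ell\|P\|)$ by \eqref{e:der}. On $[0,1/4]$ we integrate by parts $m$ times. The boundary terms at $1/4$ are $O(\ell\|P\|)$, and the only boundary term at $0$ is $\pm(m-1)!\,r_1(0)P(t)$. By \eqref{e:P}, the remaining integral is at most
$$
C\int_0^{1/4}|P(t+s)|\,ds\le C\ell\log(1/\ell)\,\|P\| .
$$
Taking the maximum over $t\in[0,\ell]$, we get
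$$
\|P\|\le Ch^{-M_0}X+C\ell\log(1/\ell)\,\|P\| .
$$
Since $\ell\to0$, this proves \eqref{e:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Take $M$ from Lemma \ref{l:linear}; it does not depend on $K$. Put $M'=M+2\nu+7$, and choose $K$ with $2\eta K\ge M+M'+1$. Let $f$ be given by Lemma \ref{l:core}, and let $H_*$ be the matrix of that lemma with $v=0$. For small $h$ we have $\|f\|_\Omega\le Ch^{2\eta K}$.

On $\overline\Omega$ we have $\|R\|\le h^{-2}$. Since $G_0\equiv0$, the resolvent expansion gives
$$
\|G_v-\Lambda_v\|_\Omega\le Ch^{2M'-6}\qquad\text{for }\|v\|_\infty\le h^{M'}.
$$
So the continuous map $v\mapsto T(f-G_v+\Lambda_v)$ sends the finite-dimensional ball $\|v\|_\infty\le h^{M'}$ into the ball of radius
$$
Ch^{-M}\big(h^{2\eta K}+h^{2M'-6}\big)\le h^{M'} .
$$
By Brouwer's theorem it has a fixed point $v$, and then $G_v(E_j)=f(E_j)$ for all $j$. By Lemma \ref{l:core}, the $N$ points $2\nu+E_j$ are eigenvalues of the corresponding matrix $H$. Finally, $H-H_*$ has $O(h^{-2\nu})$ non-zero entries, each of modulus at most $h^{M'}$. Their moduli add up to at most $h$.
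\end{proof}

\end{document}
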